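# Hölder Symmetries of Conservative Diffeomorphisms near Invariant Tori of Codimension One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Smale's centralizer problem for smooth volume-preserving diffeomorphisms when the commuting maps are allowed to be homeomorphisms. On every closed manifold of dimension $d\ge2$ we find a nonempty open set of such diffeomorphisms, each commuting with continuum many volume-preserving Hölder homeomorphisms. Every exponent below $1/d$ is attained. On surfaces the exponent $1/2$ is attained near any Diophantine invariant circle with twist. This value is critical: for a generic area-preserving diffeomorphism, a commuting homeomorphism with modulus of continuity $o(t^{1/2})$ acts on each such circle as an iterate. The standard map and convex billiards are treated as examples.

## 1. Introduction

In the twelfth of his problems for the twenty-first century [23], Smale asked whether every diffeomorphism of a compact manifold can be approximated by diffeomorphisms with *trivial centralizer*, i.e., commuting only with their own iterates. Kopell [12] proved this for the circle in class $C^r$, $r\ge2$. Palis and Yoccoz [17] treated a class of hyperbolic systems, and Burslem [6] obtained partial results for area-preserving maps of the sphere. In the $C^1$ topology the problem was solved in [3, 4].

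**Theorem 1.1 (Bonatti–Crovisier–Wilkinson).** *On a closed connected manifold, the only bi-Lipschitz homeomorphisms commuting with a $C^1$-generic diffeomorphism are its iterates. In dimension at least two, a $C^1$-generic volume-preserving diffeomorphism has trivial centralizer among $C^1$ diffeomorphisms.*

The proof has a local and a global step. One first shows that a commuting map $g$ equals $f^k$ on an open dense set, with $k$ locally constant. One then uses a bound on the derivative of $g$ to show that $k$ is constant. No such bound is available when $g$ is merely a homeomorphism.

For dissipative maps, commuting homeomorphisms may be abundant for a simple reason. If an open set of orbits runs from a source to a sink, then a homeomorphism supported in a small wandering ball can be propagated along these orbits. Conservative maps have no wandering balls, and the known results point toward rigidity. A homeomorphism commuting with an ergodic toral automorphism is affine [1]. Hence an Anosov diffeomorphism of a torus has only countably many topological symmetries, although they need not all be iterates. Petković [18] recently obtained the same description for the non-accessible perturbations of ergodic automorphisms with two-dimensional center. Uncountable centralizers do occur for special maps, such as those having a disc of periodic points. Such maps can be locally dense [2, 10], but they are not generic.

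This leaves the topological form of Smale's problem: *does a generic smooth volume-preserving diffeomorphism commute with only countably many homeomorphisms?* To our knowledge, on the sphere $\mathbb S^2$ it was not even known whether all of them are iterates.

Let $M$ be a closed connected manifold of dimension $d\ge2$ with a volume form. Let $\mathrm{Diff}_{\rm vol}(M)$ be the group of $C^\infty$ diffeomorphisms preserving this form, with the $C^\infty$ topology.

**Definition 1.2.** For $f\in\mathrm{Diff}_{\rm vol}(M)$ and $0<\alpha\le1$, we denote by $Z^\alpha(f)$ the set of volume-preserving homeomorphisms $g$ such that $gf=fg$ and both $g$ and $g^{-1}$ are $\alpha$-Hölder.

We answer the above question negatively on every $M$, by showing that $Z^\alpha(f)$ is uncountable on an open set of $f$ for $\alpha<1/d$, and also for $\alpha=1/2$ when $d=2$. The symmetries are obtained by using different iterates of $f$ in the different gaps of a Cantor family of KAM tori. Thus the global step described above fails for Hölder maps. It is well known that such a family carries continuous first integrals which are constant on its gaps. Our construction is also a devil's staircase, but it must join the *integers* assigned to the gaps into a continuous map.

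On surfaces we show that $1/2$ is the exact threshold for this phenomenon. Here we use the principle of Poincaré [19] and Kozlov [13] that the periodic orbits born at resonances obstruct integrals and symmetries. We also use the device, standard in the centralizer problem [3, 4], of distinguishing periodic orbits by their multipliers. Roughly speaking, a symmetry must turn the resonance $p/q$ by a multiple of $1/q$, while neighboring resonances are about $q^{-2}$ apart.

Section 2 contains our assumptions and main theorems, which are proved in Section 3. In Section 4 we derive their consequences for open and residual sets of diffeomorphisms. Two examples are given in Section 5, and the form of the KAM theorem that we need on surfaces is derived in Appendix A.

## 2. Main Results

Let $n=d-1$ and $\mathbb T=\mathbb R/\mathbb Z$. We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the distance to the integer lattice, and set
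$$
\mathrm{DC}(\gamma,\tau)=\{y\in\mathbb R^n\mid \|j\cdot y\|\ge\gamma|j|^{-\tau}\text{ for all }j\in\mathbb Z^n\setminus\{0\}\}.
$$
Fix $f\in\mathrm{Diff}_{\rm vol}(M)$.

**Definition 2.1.** (i) A *KAM chart* consists of an open interval $J$, a $C^\infty$ embedding $\Phi:\mathbb T^n\times J\to M$, a $C^\infty$ map $\rho:J\to\mathbb R^n$ and a relatively closed set $\Delta\subset J$ such that
$$
f(\Phi(\theta,r))=\Phi(\theta+\rho(r),r)\qquad\text{for }r\in\Delta .
$$

(ii) An $f$-invariant smooth submanifold $A\cong\mathbb T^n\times[0,1]$ is an *$\alpha$-flexible slab* if there is an abelian group of volume-preserving $\alpha$-Hölder homeomorphisms of $A$, commuting with $f$, with the following property. For any $k_-,k_+\in\mathbb Z$, continuum many elements of the group equal $f^{k_-}$ on the lower boundary torus and $f^{k_+}$ on the upper one.

The elements with $k_\pm=0$ extend to $M$ by the identity. So if an $\alpha$-flexible slab exists, then $Z^\alpha(f)$ contains an abelian group with the cardinality of the continuum.

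Our first assumption concerns surfaces.

**(A1)** $d=2$, and $f$ has a *twist circle* $\Gamma$. This means that $\Gamma=\{r=0\}$ in some $C^\infty$ coordinates $(\theta,r)\in\mathbb T\times(-1,1)$ in which
$$
f(\theta,r)=(\theta+\omega+br+O(r^2),\ r+O(r^2)),
$$
where $\omega$ is Diophantine and $b\ne0$.

KAM theory gives the following (see Appendix A).

**Proposition 2.2.** *Suppose that (A1) holds and $\omega\in\mathrm{DC}(\gamma,\tau)$, where $\gamma>0$ and $\tau>1$. Then there is a KAM chart with $\omega\in J$, $\rho(r)=r$, $\Delta=J\cap\mathrm{DC}(\gamma,\tau)$ and $\Phi(\mathbb T\times\{\omega\})=\Gamma$.*

For $x\in\Delta$ we write $\Gamma_x=\Phi(\mathbb T\times\{x\})$. A twist map has at most one essential invariant circle with a given irrational rotation number, so $\Gamma_x$ does not depend on the chart when $x$ is near $\omega$.

**Theorem 2.3.** *If (A1) holds, then every neighborhood of $\Gamma$ contains a $1/2$-flexible slab.*

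In arbitrary dimension we assume the following instead.

**(A2)** $f$ has a KAM chart such that $\Delta$ has positive Lebesgue measure and $\det(\rho',\dots,\rho^{(n)})\ne0$ on $J$.

**Theorem 2.4.** *If (A2) holds, then $f$ has an $\alpha$-flexible slab for every $\alpha<1/d$.*

No genericity is required in these two theorems. They answer the question of Section 1 as follows. Here a periodic point on a surface is called *elliptic* if its multipliers are not real.

**Corollary 2.5.**

(i) *For every $M$ there is a nonempty open subset of $\mathrm{Diff}_{\rm vol}(M)$ on which $Z^\alpha(f)$ contains an uncountable abelian group for each $\alpha<1/d$.*

(ii) *Let $d=2$. Among the maps having an elliptic periodic point, there is an open and dense subset on which $Z^{1/2}(f)$ contains an uncountable abelian group.*

For the converse direction we need a generic condition.

**(A3)** No multiplier of a periodic point of $f$ is a root of unity, and distinct elliptic orbits of the same least period $q$ have distinct traces of $\mathrm Df^q$.

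**Theorem 2.6.** *Suppose that (A1) and (A3) hold and $\omega\in\mathrm{DC}(\gamma,\tau)$ with $\tau>1$. Let $g$ be a homeomorphism commuting with $f$ whose modulus of continuity is $o(t^{1/2})$ as $t\to0$. Then there is an integer $k$ such that $g=f^k$ on $\Gamma_x$ for all $x\in\mathrm{DC}(\gamma,\tau)$ sufficiently close to $\omega$. In particular, $g=f^k$ on $\Gamma$.*

**Corollary 2.7.** *For $d=2$, condition (A3) is residual. If (A1) and (A3) hold, then the following are equivalent:*

(i) *on each twist circle, every element of $Z^\alpha(f)$ coincides with an iterate of $f$;*

(ii) $\alpha>1/2$.

**Remark 2.8.** Theorem 2.6 describes $g$ on KAM circles only. It does not show that $Z^\alpha(f)$ is trivial for $\alpha>1/2$, and it does not settle Smale's original problem for smooth commuting maps. We also do not know whether the exponent $1/d$ is optimal for $d\ge3$.

## 3. Proofs of the Main Theorems

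Given a KAM chart, we write $F=\Phi^{-1}f\Phi$ and $F_0(\theta,r)=(\theta+\rho(r),r)$. A smooth function of one variable is flat at any accumulation point of its zeros. Hence
$$
F\text{ and }F_0\text{ agree to infinite order on }\mathbb T^n\times\{x\}\text{ whenever }x\text{ is not isolated in }\Delta. \tag{3.1}
$$
The letter $C$ denotes constants which may change from line to line.

### 3.1. Gluing of iterates

Let $K\subset\Delta$ be a Cantor set of measure zero with convex hull $[a_-,a_+]$, and assume that $\rho(x)\notin\mathbb Q^n$ for $x\in K$. We call the components of $\mathbb R\setminus K$ *gaps*, and denote the two unbounded ones by $G_-$ and $G_+$.

For $x<x'$ in $K$, the set $\Phi(\mathbb T^n\times(x,x'))$ is a component of the complement of two invariant tori. By (3.1), $f$ preserves the sides of these tori, so this component is invariant. In particular, $A=\Phi(\mathbb T^n\times[a_-,a_+])$ is invariant, and so is the part of $A$ over each bounded gap.

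For $0<\alpha<1$, let $\Sigma_\alpha(K)$ be the set of families of integers $\mathbf k=(k_G)$, indexed by the gaps, which satisfy the following conditions.

**(S1)** There is $C$ such that $|k_G|\le C|G|^{\alpha-1}$ for all bounded gaps $G$.

**(S2)** There is an $\alpha$-Hölder map $\sigma:K\to\mathbb T^n$ such that $\sigma(x)=k_G\,\rho(x)$ whenever $x$ is an endpoint of $G$.

The map $\sigma$ is unique because the endpoints are dense in $K$. The set $\Sigma_\alpha(K)$ is a group under addition. For $\mathbf k\in\Sigma_\alpha(K)$ we define, on $\mathbb T^n\times[a_-,a_+]$,
$$
g_{\mathbf k}(\theta,r)=
\begin{cases}
F^{k_G}(\theta,r)&\text{if }r\in G,\\
(\theta+\sigma(r),r)&\text{if }r\in K.
\end{cases}
$$
By (S2), $g_{\mathbf k}=F^{k_G}$ also over the endpoints of $G$.

**Lemma 3.1.** *The map $\mathbf k\mapsto\Phi g_{\mathbf k}\Phi^{-1}$ is an isomorphism of $\Sigma_\alpha(K)$ onto a group of volume-preserving $\alpha$-Hölder homeomorphisms of $A$ commuting with $f$.*

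*Proof.* We have $g_{\mathbf k+\mathbf k'}=g_{\mathbf k}g_{\mathbf k'}$ and $g_{\mathbf k}F=Fg_{\mathbf k}$ over each gap and over each point of $K$. Thus $g_{\mathbf k}$ is a bijection with inverse $g_{-\mathbf k}$. It determines $\mathbf k$, since $\rho\notin\mathbb Q^n$ at the endpoints of the gaps. It preserves the volume, since it does so over each gap and $K$ has measure zero. Only the Hölder estimate remains.

Let $G$ be a gap of finite length $\ell$, and let $\kappa=\max(|k_G|,1)$. By (S1), $\kappa\le C\ell^{\alpha-1}$, and in particular $\kappa\ell\le C$. By (3.1) and Taylor's formula,
$$
|\mathrm DF^{\pm1}-\mathrm DF_0^{\pm1}|\le C\ell^2\quad\text{on }\mathbb T^n\times\overline G,
$$
with $C$ independent of $G$. Give the tangent vectors the norm $|u|+\kappa|v|$, where $(u,v)\in\mathbb R^n\times\mathbb R$. Since $\mathrm DF_0^{\pm1}(u,v)=(u\pm\rho'v,v)$, the operator norm of $\mathrm DF^{\pm1}$ is at most
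$$
1+C/\kappa+C\kappa\ell^2\le1+C/\kappa .
$$
The set $\mathbb T^n\times\overline G$ is invariant and $|k_G|\le\kappa$, so the norm of $\mathrm DF^{k_G}$ is at most $e^C$. Hence, for $z=(\theta,r)$ and $z'=(\theta',r')$ with $r,r'\in\overline G$,
$$
\operatorname{dist}(g_{\mathbf k}z,g_{\mathbf k}z')\le C(\|\theta-\theta'\|+\kappa|r-r'|)\le C(\|\theta-\theta'\|+|r-r'|^\alpha). \tag{3.2}
$$
By (S2), the last bound also holds when $r,r'\in K$.

In the remaining case we may assume that $r<r'$ and that $[r,r']$ meets $K$. Let $x$ and $x'$ be the smallest and largest points of $K\cap[r,r']$. Applying the bound to the consecutive pairs in the sequence $z$, $(\theta,x)$, $(\theta',x')$, $z'$ completes the proof. ∎

We next show that $\Sigma_\alpha(K)$ is large for suitable $K$. Let $400\le R_0\le R_1\le\cdots$ be perfect squares, let $\ell_0>0$, and put
$$
N_m=5\sqrt{R_m},\qquad \ell_{m+1}=\ell_m/R_m .
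$$
Start with one closed interval of length $\ell_0$, said to be of generation $0$. Divide each interval of generation $m$ into $R_m$ equal closed pieces, and retain $N_m$ pairwise nonadjacent pieces. These are its *children*, of generation $m+1$. We call the limit set a *Cantor set of type $(R_m)$*. It has measure zero since $N_m/R_m\le1/4$.

We use the following consequence of the transference theorem [7, Chapter V, Theorem XVII]. Given $c,\nu>0$, there is $C_0$ such that for all $y\in\mathrm{DC}(c,\nu)$ and $\varepsilon>0$,
$$
\{ky\mid k\in\mathbb Z,\ |k|\le C_0\varepsilon^{-\nu}\}\ \text{ is }\varepsilon/3\text{-dense in }\mathbb T^n. \tag{3.3}
$$

**Lemma 3.2.** *Let $K\subset\Delta$ be a Cantor set of type $(R_m)$ such that $\rho(K)\subset\mathrm{DC}(c,\nu)$, where $\nu\ge1$. Put $\beta=1/(\nu+1)$, and suppose that*
$$
\ell_{m-1}^{\,\beta}\le C\ell_{m+1}^{\,\alpha}\qquad\text{for all }m\ge1. \tag{3.4}
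$$
*Then for any $k_\pm\in\mathbb Z$ there are continuum many $\mathbf k\in\Sigma_\alpha(K)$ with $k_{G_\pm}=k_\pm$.*

*Proof.* Replace each interval $I$ of the construction by the convex hull of $I\cap K$. Then $I$ is adjacent to a gap $I^-$ on its left and a gap $I^+$ on its right. The gaps between the children of an interval of generation $m$ are said to be of generation $m$. Their lengths lie in $[\ell_{m+1},\ell_m]$.

Let $L=1+\max_{[a_-,a_+]}|\rho'|$. For a large constant $B$ set
$$
\varepsilon_m=B\ell_m^{\,\beta},\qquad \varepsilon_{-1}=\varepsilon_0,\qquad Q_m=C_0\varepsilon_m^{-\nu}+|k_-|+|k_+| .
$$
The sequence $Q_m$ increases, and $\varepsilon_m$ decreases at least geometrically. Since $1-\nu\beta=\beta\le1/2$, we can choose $B$ so that, for all $m\ge0$,
$$
\varepsilon_0\ge1,\qquad LQ_m\ell_m\le\varepsilon_m,\qquad 5\varepsilon_{m-1}\le N_m\varepsilon_m. \tag{3.5}
$$

*Choice of the integers.* Put $k_{G_\pm}=k_\pm$. We choose the other $k_G$ generation by generation. We require that $|k_G|\le Q_m$ for the gaps of generation $m$, and that
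$$
\|(k_{I^+}-k_{I^-})\rho(r)\|\le5\varepsilon_{m-1}\quad\text{for }r\in I,\ I\text{ of generation }m. \tag{3.6}
$$
For $m=0$, inequality (3.6) holds since $\varepsilon_{-1}\ge1$.

Assume that it holds for an interval $I$ of generation $m$, and write $N=N_m$. List the gaps adjacent to the children of $I$ from left to right as $G_0=I^-,G_1,\dots,G_N=I^+$. Fix $x_I\in I\cap K$. By (3.5) and (3.6), there are points $y_0,\dots,y_N\in\mathbb T^n$, equally spaced on a segment of length at most $5\varepsilon_{m-1}$, such that
$$
y_0=k_{G_0}\rho(x_I),\qquad y_N=k_{G_N}\rho(x_I),\qquad\|y_{j+1}-y_j\|\le\varepsilon_m .
$$
For $0<j<N$, use (3.3) to choose $k_{G_j}$ with
$$
|k_{G_j}|\le Q_m,\qquad\|k_{G_j}\rho(x_I)-y_j\|\le\varepsilon_m. \tag{3.7}
$$
The second inequality in (3.5) gives $\|k_{G_j}\rho(r)-y_j\|\le2\varepsilon_m$ for $r\in I$ and $0\le j\le N$. This proves (3.6) for the children of $I$. It also gives
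$$
\|(k_{G_j}-k_{G_0})\rho(r)\|\le9\varepsilon_{m-1}\qquad\text{for }r\in I. \tag{3.8}
$$

*Verification of (S1).* For a gap $G$ of generation $m$, (3.4) and (3.5) yield
$$
|k_G||G|\le Q_m\ell_m\le\varepsilon_m\le C\ell_{m+1}^{\,\alpha}\le C|G|^\alpha .
$$

*Verification of (S2).* For $x\in K$, let $I_m(x)$ be the interval of generation $m$ containing $x$, and put $\sigma_m(x)=k_{I_m(x)^-}\,\rho(x)\in\mathbb T^n$. By (3.8), $\sigma_m$ converges to a map $\sigma$ with $\|\sigma-\sigma_m\|\le C\varepsilon_{m-1}$.

Given $x\ne x'$ in $K$, let $m$ be the last generation for which $I_m(x)=I_m(x')$. Then $|x-x'|\ge\ell_{m+1}$, and $\|\sigma_m(x)-\sigma_m(x')\|\le\varepsilon_m$ by (3.5). Hence
$$
\|\sigma(x)-\sigma(x')\|\le C\varepsilon_{m-1}\le C\ell_{m+1}^{\,\alpha}\le C|x-x'|^\alpha .
$$
If $x$ is the right endpoint of a gap $G$, then $G=I_m(x)^-$ for all large $m$, so $\sigma(x)=k_G\rho(x)$. If $x$ is the left endpoint, then $G=I_m(x)^+$ for all large $m$, and (3.6) gives the same conclusion.

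*Number of solutions.* When $\varepsilon_m\le1/2$, we can apply (3.3) to the two points $y_j\pm(\varepsilon_m/2,0,\dots,0)$. This gives two different integers satisfying (3.7). Thus every sufficiently late generation offers at least two choices, whatever the earlier choices were, and we obtain continuum many families. ∎

By Lemmas 3.1 and 3.2, any Cantor set satisfying the hypotheses of Lemma 3.2 gives an $\alpha$-flexible slab.

### 3.2. Proofs of Theorems 2.3 and 2.4

To reach the exponent $1/2$ itself, we need a Cantor set of badly approximable numbers near $\omega$. We obtain it by the classical method of avoiding one fraction at each scale.

**Lemma 3.3.** *Let $n=1$, $\tau\ge1$, $\omega\in\mathrm{DC}(\gamma,\tau)$ and $\ell_0>0$. Then $[\omega,\omega+\ell_0]$ contains a Cantor set $K$ of type $R_m\equiv400$ such that*
$$
K\subset\mathrm{DC}(10^{-6}\gamma,\tau)\cap\mathrm{DC}(c,1)\qquad\text{for some }c>0 .
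$$

*Proof.* Let $I$ be an interval of generation $m$. Distinct fractions $p/q$ with $q^2<1/(4\ell_m)$ are more than $4\ell_m$ apart. Hence at most one of them lies within distance $\ell_m$ of $I$. Among the $200$ odd-numbered pieces of $I$, retain $100$ whose distance from this fraction is at least $\ell_{m+1}$. Then, for $x\in K$,
$$
q^2<1/(4\ell_m)\quad\Longrightarrow\quad|x-p/q|\ge\ell_{m+1}.
$$

Given $q$, take the least $m\ge0$ with $q^2<1/(4\ell_m)$. If $m\ge1$, then
$$
|x-p/q|\ge\ell_{m-1}/400^2\ge1/(640000\,q^2).
$$
If $m=0$, then $|x-p/q|\ge\ell_0/400\ge|x-\omega|/400$, and consequently
$$
|x-p/q|\ge|\omega-p/q|/401\ge\gamma q^{-\tau-1}/401 .
$$
Since $\gamma\le1/2$, these inequalities prove both inclusions, with $c=\min(10^{-6},\ell_0/400)$. ∎

*Proof of Theorem 2.3.* Choose $\gamma>0$ and $\tau>1$ with $\omega\in\mathrm{DC}(\gamma,\tau)$. Take the chart of Proposition 2.2 for the constants $(10^{-6}\gamma,\tau)$. For small $\ell_0$, the set $K$ of Lemma 3.3 lies in $\Delta$, and the corresponding slab lies in the given neighborhood of $\Gamma$. The hypotheses of Lemma 3.2 hold with $\nu=1$ and $\alpha=\beta=1/2$, because $\ell_{m-1}^{1/2}=400\,\ell_{m+1}^{1/2}$. ∎

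*Proof of Theorem 2.4.* Choose $\nu>n$ such that $\alpha<\beta=1/(\nu+1)$. The theorem of Kleinbock and Margulis [11] says that, under the determinant condition in (A2), $\rho(r)\in\bigcup_{c>0}\mathrm{DC}(c,\nu)$ for almost every $r$. Hence there are $c>0$ and a compact set $E\subset\Delta$ of positive measure with $\rho(E)\subset\mathrm{DC}(c,\nu)$.

Let $R_m=1600\cdot4^m$, so that $N_m=200\cdot2^m$. We construct $K$ so that $E$ has relative measure at least $2^{-m-1}$ in every interval of generation $m$. The Lebesgue density theorem provides the initial interval. In an interval of generation $m$, the proportion of pieces in which $E$ has relative measure at least $2^{-m-2}$ is at least $2^{-m-2}$. There are therefore at least $2N_m$ such pieces, and we retain $N_m$ of them whose indices have the same parity.

Since $E$ is closed, $K\subset E$. Moreover, $\log\ell_m=-m^2\log2+O(m)$, so (3.4) follows from $\alpha<\beta$. Lemma 3.2 applies. ∎

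### 3.3. Proof of Theorem 2.6

Assume (A1) and (A3). Take the chart of Proposition 2.2 for the constants $(10^{-6}\gamma,\tau)$. Let $E$ be the intersection of $\mathrm{DC}(\gamma,\tau)$ with a small compact interval centered at $\omega$. By Lemma 3.3, no point of $E$ is isolated in $\Delta$. By (3.1), $F$ agrees to infinite order with $F_0(\theta,r)=(\theta+r,r)$ on $\mathbb T\times E$.

We call a reduced fraction $p/q$ *close* if $\operatorname{dist}(p/q,E)\le1/q$. The symbol $O(q^{-\infty})$ denotes a quantity bounded by $C_Nq^{-N}$ for every $N$, uniformly over close fractions.

**Lemma 3.4.** *For every close fraction $p/q$ with $q$ sufficiently large, $F$ has an elliptic orbit $\mathcal O_{p/q}$ of least period $q$, whose successive points are*
$$
(\theta_0+jp/q,\ p/q)+O(q^{-\infty}),\qquad 0\le j<q, \tag{3.9}
$$
*for some $\theta_0\in\mathbb T$.*

*Proof.* On the strip $|r-p/q|\le3/q$ we have $F-F_0=O(q^{-\infty})$ in the $C^1$ norm. The matrices $\mathrm DF_0^j$ are constant and have norm at most $1+j$. Hence, on the strip $|r-p/q|\le2/q$,
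$$
F^j-F_0^j=O(q^{-\infty})\quad\text{in the }C^1\text{ norm},\qquad0\le j\le q. \tag{3.10}
$$
Write $F^q(\theta,r)=(\theta+qr+u,\ r+v)$. The equation $qr+u(\theta,r)=p$ has a unique solution $r=\psi(\theta)$ in the smaller strip, and $\psi-p/q=O(q^{-\infty})$ in the $C^1$ norm. We have
$$
F^q(\theta,\psi(\theta))=(\theta,\psi(\theta)+h(\theta)),\qquad h(\theta)=v(\theta,\psi(\theta)).
$$

The strip contains an invariant circle $r=x$ with $x\in E$. Since $F^q$ preserves the area, the signed area between the graphs of $\psi$ and $\psi+h$ vanishes. So $h$ has a zero. By (3.10), every zero gives an orbit of least period $q$ of the form (3.9).

At such a point $\det\mathrm DF^q=1$. In the basis $(1,\psi')$, $(0,1)$ we therefore have
$$
\mathrm DF^q=\begin{pmatrix}1&\lambda\\ h'&1+\lambda h'\end{pmatrix},\qquad\lambda=q+\partial_ru>0 .
$$
By (A3), $h'\ne0$ at every zero of $h$. As $h$ is periodic, it has a zero with $h'<0$. There the trace $2+\lambda h'$ lies in $(1,2)$, because $h'=O(q^{-\infty})$. The corresponding orbit is elliptic. ∎

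**Lemma 3.5.** *A homeomorphism $g$ commuting with $f$ maps each elliptic periodic orbit to itself.*

*Proof.* Let $z$ be an elliptic point of least period $q$. Then $g(z)$ has least period $q$, and $g$ conjugates the germs of $f^q$ at the two points. By (A3), $g(z)$ is elliptic or hyperbolic. The fixed point index of $f^{2q}$ is $1$ at $z$ and would be $-1$ at a hyperbolic point. Hence $g(z)$ is elliptic.

Naishul's theorem [9, 16] says that the rotation angle of an area-preserving germ at an elliptic fixed point is invariant under orientation-preserving topological conjugacy. An orientation-reversing conjugacy changes only its sign. So $\mathrm Df^q$ has the same trace at $z$ and $g(z)$, and (A3) shows that they lie on one orbit. ∎

Now let $g$ be as in Theorem 2.6. The continued fraction convergents of $x\in E$ are close fractions, and their orbits $\mathcal O_{p/q}$ converge to $\mathbb T\times\{x\}$ in the Hausdorff metric. By Lemma 3.5, $g$ preserves $\Gamma_x$. It commutes with an irrational rotation there, so it acts on $\Gamma_x$ as a rotation.

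It follows that, on a sufficiently thin annulus $W=\{|r-\omega|\le\eta\}$, the angular component of $g$ in the chart is $\theta+S(\theta,r)$. Here $S:W\to\mathbb R$ has oscillation less than $1/4$ and a modulus of continuity $\mu(t)=o(t^{1/2})$.

On $\mathcal O_{p/q}\subset W$ the map $g$ equals some $F^j$. By (3.9), $S\equiv jp/q+O(q^{-\infty})$ modulo $1$ on this orbit. As the oscillation of $S$ is small, there is a single integer $s(p/q)$ such that
$$
S=\frac{s(p/q)}q+O(q^{-\infty})\qquad\text{on }\mathcal O_{p/q}. \tag{3.11}
$$

Recall that a *Farey interval* is an interval $(p/q,p'/q')$ with $p'q-pq'=1$. Its mediant $p''/q''=(p+p')/(q+q')$ divides it into two Farey intervals.

**Lemma 3.6.** *There is $q_*$ with the following property. If a Farey interval meets $E$, lies in $\{|r-\omega|<\eta/2\}$ and has $q,q'\ge q_*$, then*
$$
s(p''/q'')=s(p/q)+s(p'/q').
$$

*Proof.* Let $x\in E$ belong to the interval. The three fractions are close. Moreover,
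$$
\gamma q^{-\tau-1}\le|x-p/q|\le1/(qq'),
$$
and similarly with the endpoints exchanged. Hence $q''\le C\min(q,q')^\tau$. For all three fractions, the errors in (3.9) and (3.11) are thus $O((q'')^{-2})$. Denote the three integers in the statement by $s$, $s'$ and $s''$.

The numbers $q$ and $q''$ are coprime, so the differences $i/q-j/q''$ run over all multiples of $1/(qq'')$. Also $|p/q-p''/q''|=1/(qq'')$. By (3.9), some point of $\mathcal O_{p/q}$ lies within distance $C/(qq'')$ of a point of $\mathcal O_{p''/q''}$. Comparing the values of $S$ at these points gives
$$
q\left|\frac{s''}{q''}-\frac sq\right|\le q\,\mu\!\left(\frac C{qq''}\right)+\frac C{q''}.
$$
Since $q/\sqrt{qq''}\le1$ and $\mu(t)=o(t^{1/2})$, the right-hand side tends to zero as $q''\to\infty$. The same holds with $(s',q')$ in place of $(s,q)$. Consequently the integer
$$
s''-s-s'=q\left(\frac{s''}{q''}-\frac sq\right)+q'\left(\frac{s''}{q''}-\frac{s'}{q'}\right)
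$$
vanishes when $q_*$ is large. ∎

*Proof of Theorem 2.6.* Take a Farey interval $U\ni\omega$ satisfying the hypotheses of Lemma 3.6. The interval between two consecutive convergents of high order will do. By unimodularity, there are integers $k$ and $l$ such that
$$
s(p/q)=kp+lq \tag{3.12}
$$
at both endpoints of $U$.

Let $x\in E\cap U$. Divide $U$ at its mediant, keep the part containing $x$, and repeat. By Lemma 3.6 and induction, (3.12) holds at all the endpoints so obtained. These fractions converge to $x$. Passing to the limit in (3.11), we find that $S=kx+l$ on $\mathbb T\times\{x\}$. This means that $g=f^k$ on $\Gamma_x$. ∎

## 4. Consequences for Open and Residual Sets

We use the KAM theorem for tori of codimension one, due to Cheng and Sun [8], Xia [24] and Herman (see [25]). The chart in the statement below is the Whitney extension of the family of invariant tori; see also [5] for the Whitney smoothness of such families.

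**Proposition 4.1.** *Let $F_0(\theta,r)=(\theta+\rho_0(r),r)$ on $\mathbb T^n\times[-2,2]$, where $\det(\rho_0',\dots,\rho_0^{(n)})\ne0$. Let $F$ be a volume-preserving embedding with zero flux through $\mathbb T^n\times\{0\}$, sufficiently $C^\infty$-close to $F_0$. Then $F$ has a KAM chart with $J=(-1,1)$ such that $\Delta$ has positive measure and $\rho$ is $C^n$-close to $\rho_0$.*

*Proof of Corollary 2.5.* (i) Embed $\mathbb T^n$ as a hypersurface in a ball of $M$. Reparametrizing the normal coordinate, we obtain a neighborhood $\mathbb T^n\times(-3,3)$ on which the volume form is a constant multiple of $d\theta\,dr$. Let $\chi$ be a smooth function with compact support in $(-3,3)$ and equal to $1$ on $[-2,2]$. Put
$$
f_0(\theta,r)=(\theta+\chi(r)(r,r^2,\dots,r^n),\ r),
$$
and extend $f_0$ by the identity. The torus $r=0$ bounds a region in $M$, so every $f\in\mathrm{Diff}_{\rm vol}(M)$ near $f_0$ has zero flux through it. By Proposition 4.1, $f$ satisfies (A2), and Theorem 2.4 applies.

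(ii) Let $z$ be an elliptic point of least period $T$. After an arbitrarily small perturbation, its rotation number is irrational and its first Birkhoff coefficient is nonzero. Then $f^T$ agrees to infinite order at $z$ with an integrable twist map. Cutting off the flat remainder, as in Appendix A, we make the two maps equal near $z$ by another arbitrarily small perturbation.

Fix a small annulus around $z$ whose images under $f^i$, $0\le i<T$, are pairwise disjoint. Theorem A.1 applies there to the $T$th iterate of every nearby map, exactness being automatic because the annulus surrounds a disc. By (3.1), this iterate has a twist circle. We have thus found an open set of maps $f$, arbitrarily near the original one, for which Theorem 2.3 gives a $1/2$-flexible slab $A$ of $f^T$ in the annulus.

For each element $g$ of the corresponding group with $k_\pm=0$, define $\hat g=f^igf^{-i}$ on $f^i(A)$ for $0\le i<T$, and $\hat g=\mathrm{id}$ elsewhere. Since $g$ commutes with $f^T$, we have $\hat g\in Z^{1/2}(f)$. The map $g\mapsto\hat g$ is an injective homomorphism. ∎

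*Proof of Corollary 2.7.* The first condition in (A3) is residual by Robinson's theorem [22]. For fixed $q$, the maps whose $q$th iterate has only nondegenerate fixed points form an open dense set. Such a map has finitely many orbits of period $q$, and the traces of the elliptic ones can be changed independently by local perturbations. Hence the second condition is also residual.

Theorem 2.6 shows that (ii) implies (i). For the converse, take $K$ as in the proof of Theorem 2.3, and a nonzero $\mathbf k\in\Sigma_{1/2}(K)$ with $k_{G_\pm}=0$. The resulting homeomorphism belongs to $Z^\alpha(f)$ for all $\alpha\le1/2$. By (3.1), each $\Gamma_x$ with $x\in K$ is a twist circle.

For $k\in\mathbb Z$, let $E_k$ be the union of $\{x\in K\mid\sigma(x)=kx\}$ and the bounded gaps with $k_G=k$. These sets are closed by (S2), and they are disjoint because $K$ consists of irrational numbers. At least two of them are nonempty. If (i) held, they would cover $[a_-,a_+]$. This contradicts Sierpiński's theorem that a compact interval has no nontrivial partition into countably many closed sets. ∎

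## 5. Examples

### 5.1. The standard map

Consider the real-analytic map
$$
f_\varepsilon(\theta,r)=(\theta+r+\varepsilon\sin2\pi\theta,\ r+\varepsilon\sin2\pi\theta),\qquad(\theta,r)\in\mathbb T^2 .
$$
For small $|\varepsilon|$ it has twist circles, by Theorem A.1 and (3.1). Theorem 2.3 gives the following.

**Proposition 5.1.** *For all sufficiently small $|\varepsilon|$, the standard map commutes with continuum many area-preserving $1/2$-Hölder homeomorphisms of $\mathbb T^2$.*

### 5.2. Convex billiards

Let $f$ be the billiard map of a bounded convex planar domain whose boundary is $C^\infty$ and has positive curvature. Lazutkin's invariant circles [14, 15] include twist circles arbitrarily near each boundary component of the phase annulus. The proof of Theorem 2.3 takes place near one such circle, so it applies here. As the circle separates the annulus, a homeomorphism of the slab can be extended by $f^{k_-}$ on one side and by $f^{k_+}$ on the other.

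**Proposition 5.2.** *Let $V$ be a neighborhood of one boundary component of the phase annulus, and let $k\in\mathbb Z$. Then $f$ commutes with continuum many area-preserving homeomorphisms which equal $f^k$ near this component, equal the identity outside $V$, and are locally $1/2$-Hölder in the interior.*

## Appendix A. Proof of Proposition 2.2

We use the following form of the KAM theorem [14, 15, 21]; see also [20].

**Theorem A.1 (Lazutkin, Pöschel).** *Let $\Omega$ be a $C^\infty$ function with $\Omega'\ne0$ on a compact interval $I$, and let $F_0(\theta,r)=(\theta+\Omega(r),r)$. Fix $\gamma>0$, $\tau>1$ and an open interval $I'$ whose closure lies in the interior of $I$. If an exact area-preserving embedding $F$ of $\mathbb T\times I$ is sufficiently $C^\infty$-close to $F_0$, then there is a $C^\infty$ embedding $\Psi:\mathbb T\times I'\to\mathbb T\times I$, close to the inclusion, such that $F\Psi=\Psi F_0$ wherever $\Omega(r)\in\mathrm{DC}(\gamma,\tau)$.*

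*Proof of Proposition 2.2.* In the coordinates of (A1), the density of the area form along $\Gamma$ is invariant under the rotation by $\omega$, hence constant. Replacing $r$ by the integral of the density with respect to $r$, we may assume that the area form is $d\theta\wedge dr$. The form of $f$ in (A1) is retained, with $b\neq0$.

Since $\omega$ is Diophantine, Birkhoff normalization and Borel's lemma give area-preserving coordinates in which $f$ agrees to infinite order on $r=0$ with a map $F_0(\theta,r)=(\theta+\Omega(r),r)$. Here $\Omega(0)=\omega$ and $\Omega'(0)\ne0$. Fix a small interval $I$ around $0$ on which $\Omega'\neq0$.

The map $F_0^{-1}f$ is exact and has a generating function which is flat on $r=0$. Multiply this function by $\chi(r/\delta)$, where $\chi$ is a cutoff function equal to $1$ near $0$. We obtain exact maps $F_\delta$ which coincide with $f$ near $\Gamma$ and converge to $F_0$ in the $C^\infty$ topology as $\delta\to0$.

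Apply Theorem A.1 to $F_\delta$ for one small $\delta$. Both $\Gamma$ and $\Psi(\mathbb T\times\{0\})$ are essential invariant circles of the twist map $F_\delta$ with rotation number $\omega$, so they coincide. Hence $F_\delta=f$ on $\Psi(\mathbb T\times\{r\})$ for small $|r|$. On a small interval $J\ni\omega$, the map $\Phi(\theta,x)=\Psi(\theta,\Omega^{-1}(x))$ is the required chart. ∎
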